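\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{Inverse spectral problem for Schr\"odinger operators with a singular interaction on an open arc in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H_{\alpha,\Gamma}$ be the Schr\"odinger operator in $\R^3$ with a singular interaction supported by a smooth open arc $\Gamma$. We prove that the eigenvalues of these operators determine a generic arc, among all smooth arcs, up to a Euclidean isometry. It suffices to know them along one sequence of couplings $\alpha_n\to-\infty$, and neither symmetry nor analyticity is required. The same conclusion holds for every arc with an end-exchanging symmetry, positive curvature and nondegenerate torsion. The proof rests on a complete strong coupling expansion, $\lambda_j(H_{\alpha,\Gamma})\sim\xi_\alpha+\sum_{k\ge0}\lambda_{j,k}|\xi_\alpha|^{-k/2}$, where $\xi_\alpha$ is the eigenvalue of the two-dimensional point interaction. The terms $k=0,1$ give the curvature up to a sequence of signs, the terms $k=2,3$ give the torsion, and the term $k=4$ fixes the signs.
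\end{abstract}

\section{Introduction}

A quantum particle attracted to a thin wire, but able to tunnel away from it, is commonly modelled by the Laplacian with a singular interaction supported by a curve. Such operators grew out of the theory of point interactions \cite{AGHH} and of perturbations by measures \cite{BEKS}. Since the discovery that bending the curve produces bound states \cite{EI,EK02}, much of the work on them has pursued one theme: how the shape of the support is reflected in the spectrum. A survey is given in \cite{Ex08}.

The most detailed answers concern strong coupling. The eigenvalues are then governed by a one-dimensional operator with a potential given by the curvature. This was shown for planar loops in \cite{EY} and for space curves in \cite{EK04}. Planar arcs with free ends were treated in \cite{EP}, surfaces with a boundary in \cite{DEKP}, and curves with cusps or corners in \cite{FP,BKP}. Our starting point is the theorem of Exner and Kondej \cite{EK16} on an open arc $\Gamma\subset\R^3$ of length $L$ and curvature $\gamma$. It states that
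\begin{equation}\label{EK}
\lambda_j(H_{\alpha,\Gamma})=\xi_\alpha+\lambda_j(S)+\Oo(\e^{\pi\alpha})\quad\text{as }\alpha\to-\infty,
\end{equation}
where $S=-\frac{\D^2}{\D s^2}-\frac14\gamma^2$ acts in $L^2(0,L)$ with Dirichlet conditions and $\xi_\alpha$ is given by \eqref{xi} below.

The natural culmination of this theme is the question of Kac \cite{Ka}: does the spectrum contain \emph{all} of the geometry? As far as we know, only extremal curves have so far been recognized from their spectra, the main example being the circle, which maximizes the ground state energy among loops of a given length \cite{EHL,BFKLR}. Formula \eqref{EK} cannot settle the matter. It does not see the torsion, and one Dirichlet spectrum is shared by an infinite-dimensional family of potentials. For comparison, planar drums are not always determined by their spectra \cite{GWW}, and the well-known positive results assume analyticity and symmetry \cite{Ze} or concern special shapes \cite{HZ}. Our data are richer than those for a drum, because the coupling can be varied. On the other hand, each operator has only finitely many discrete eigenvalues, and there are two unknown functions to be found.

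We show that \emph{the eigenvalues of $H_{\alpha,\Gamma}$, known along any sequence $\alpha_n\to-\infty$, determine a generic smooth arc among all smooth arcs.} We also give explicit classes of arcs with this property. They include circular arcs and helices, and more generally all real-analytic arcs of positive curvature which have a symmetry exchanging the ends. To obtain these results we continue \eqref{EK} to a complete expansion in powers of $\e^{2\pi\alpha}$. Its odd terms are produced by the free ends, and they supply the information which a Dirichlet spectrum lacks.

Section~\ref{s:prelim} fixes the setting and lists the known facts we use. The results are stated, and their proof is outlined, in Sec.~\ref{s:main}. The expansion is derived in Sec.~\ref{s:direct} and the inverse problem is solved in Sec.~\ref{s:inverse}.

\section{Preliminaries}\label{s:prelim}

\subsection{Geometry of the interaction support}

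\emph{Arcs.} An \emph{arc} is an injective $C^\infty$ map $\Gamma:[0,L]\to\R^3$ with $|\Gamma'|=1$. The arcs of length $L$, with the $C^\infty$ topology, form a Baire space $\mathcal A_L$. Two arcs are \emph{congruent} if an isometry of $\R^3$, possibly reversing the orientation, maps the image of one onto that of the other. When convenient, we continue $\Gamma$ to an arc defined on a slightly longer interval $[-\delta,L+\delta]$. We put
$$
g_k:=|\Gamma^{(k)}|^2,\qquad \gamma:=\sqrt{g_2},\qquad q:=-\tfrac14 g_2 .
$$
Where $\gamma>0$, the torsion $\tau$ is defined and we set $\sigma:=\gamma\tau$. The Frenet equations give
\begin{equation}\label{frenet}
g_3=\gamma^4+\gamma'^2+\sigma^2,\qquad
g_4=9\gamma^2\gamma'^2+\Big(\gamma''-\gamma^3-\frac{\sigma^2}{\gamma}\Big)^2+\Big(\sigma'+\frac{\gamma'\sigma}{\gamma}\Big)^2 .
\end{equation}
We call $\Gamma$ \emph{nondegenerate} if $\gamma>0$ on $(0,L)$ and $\tau$ either vanishes identically or has only zeros of finite order in $(0,L)$.

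\begin{lemma}\label{l:congr}
If $\Gamma$ is nondegenerate and $\tilde\Gamma\in\mathcal A_L$ has the same $g_2$ and $g_3$, then the two arcs are congruent.
\end{lemma}
\begin{proof}
We have $\tilde\gamma=\gamma$ and $\tilde\tau^2=\tau^2$. At a zero of $\tau$ of finite order, $\tilde\tau$ vanishes to the same order, so $\tilde\tau/\tau$ extends continuously across it. Hence $\tilde\tau=\tau$ or $\tilde\tau=-\tau$ on the whole of $(0,L)$, and the fundamental theorem on space curves applies.
\end{proof}

\noindent\emph{Chords.} We can write
\begin{equation}\label{chord}
|\Gamma(s+\tfrac r2)-\Gamma(s-\tfrac r2)|^2=r^2\big(1-r^2\eta(s,r)\big),
\end{equation}
where $\eta$ is smooth and even in $r$, and $0\le r^2\eta\le y_0$ for some $y_0<1$. By induction on $|a-b|$, each product $\Gamma^{(a)}\cdot\Gamma^{(b)}$ is a universal linear combination of the derivatives $g_k^{(a+b-2k)}$. Let us give $g_k^{(n)}$ the \emph{weight} $2k-2+n$. The Taylor coefficient of $\eta$ at $r^{2n}$ is then a linear combination of terms of weight $2n+2$, and
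\begin{equation}\label{eta}
\eta=\frac{g_2}{12}-\Big(\frac{g_3}{360}+c_1g_2''\Big)r^2+\Big(\frac{g_4}{20160}+c_2g_3''+c_3g_2^{(4)}\Big)r^4+\Oo(r^6)
\end{equation}
with universal constants $c_i$. The three numerical coefficients are read off from the unit circle, for which $g_k=1$ and the left side of \eqref{chord} is $2-2\cos r$.

\medskip

\noindent We use the following \emph{notation}.

\smallskip
\noindent $\bullet$ $(\cdot,\cdot)$ is the scalar product in $L^2(0,L)$, and $H^\beta$ are the Sobolev spaces.

\smallskip
\noindent $\bullet$ $\one_\pm$ are the indicator functions of the half-lines $\pm x>0$, and $D=-i\,\D/\D s$.

\smallskip
\noindent $\bullet$ A tilde marks quantities belonging to a second arc $\tilde\Gamma$.

\smallskip
\noindent $\bullet$ If $X$ depends on the potential $q$, then $\dot X[h]$ is its derivative in the direction $h$.

\subsection{The Hamiltonian and the Birman--Schwinger principle}

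The self-adjoint operator $H_{\alpha,\Gamma}$ acts as $-\Delta$ away from $\Gamma$. At a small distance $\rho$ from the arc, the functions of its domain behave as $-\Xi(s)\ln\rho+\Omega(s)+o(1)$ with $\Omega=2\pi\alpha\,\Xi$; see \cite{EK02,EK08,EK16}. The same condition defines the point interaction in the plane, whose eigenvalue is
\begin{equation}\label{xi}
\xi_\alpha=-\zeta_\alpha^2,\qquad \zeta_\alpha:=2\,\e^{-2\pi\alpha+\psi(1)},
\end{equation}
$\psi$ being the digamma function.

We need only the following description of the discrete spectrum \cite{Po,EK02,EK08,EK16}. A number $-\kappa^2<0$ is an eigenvalue of $H_{\alpha,\Gamma}$ if and only if $\alpha$ is an eigenvalue, of the same multiplicity, of the operator in $L^2(0,L)$ given by
\begin{multline*}
Q_\kappa f(s)=\frac{\ln2+\psi(1)}{2\pi}f(s)-\frac1{4\pi}\ln(D^2+\kappa^2)f(s)\\
+\frac1{4\pi}\int_0^L\Big(\frac{\e^{-\kappa|\Gamma(s)-\Gamma(t)|}}{|\Gamma(s)-\Gamma(t)|}-\frac{\e^{-\kappa|s-t|}}{|s-t|}\Big)f(t)\,\D t .
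\end{multline*}
Here $f$ is extended by zero, and the compression of the Fourier multiplier to $(0,L)$ is defined by its quadratic form. The operator $Q_\kappa$ has compact resolvent. Its eigenvalues are continuous and strictly decreasing in $\kappa$, and tend to $-\infty$ as $\kappa\to\infty$. Thus $\lambda_j(H_{\alpha,\Gamma})=-\kappa^2$ exactly when the $j$th largest eigenvalue of $Q_\kappa$ equals $\alpha$. For fixed $j$ such a $\kappa$ exists when $-\alpha$ is large, and $\kappa\to\infty$ as $\alpha\to-\infty$.

Put $\varepsilon=1/\kappa$ and $A_\varepsilon:=\varepsilon^{-2}\big(2\psi(1)+2\ln(2\varepsilon)-4\pi Q_\kappa\big)$. By \eqref{chord},
\begin{equation}\label{A}
\varepsilon^2A_\varepsilon f(s)=\ln(1+\varepsilon^2D^2)f(s)+\int \mathsf k\big(z,\varepsilon^2z^2\eta(s+\tfrac{\varepsilon z}2,\varepsilon z)\big)f(s+\varepsilon z)\,\D z,
\end{equation}
where
$$
\mathsf k(z,y):=\frac{\e^{-|z|}}{|z|}-\frac{\e^{-|z|\sqrt{1-y}}}{|z|\sqrt{1-y}} .
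$$
Let $\mu_1(\varepsilon)\le\mu_2(\varepsilon)\le\dots$ be the eigenvalues of $A_\varepsilon$. For $\varepsilon=|\lambda_j(H_{\alpha,\Gamma})|^{-1/2}$ the Birman--Schwinger principle takes the form
\begin{equation}\label{BS}
\zeta_\alpha^{-1}=\varepsilon\,\e^{-\varepsilon^2\mu_j(\varepsilon)/2},\qquad
\lambda_j(H_{\alpha,\Gamma})-\xi_\alpha=\varepsilon^{-2}\big(\e^{\varepsilon^2\mu_j(\varepsilon)}-1\big).
\end{equation}

\subsection{The one-dimensional comparison operator}

For a real $q\in L^2(0,L)$ let $E_j=\lambda_j(S)$ be the Dirichlet eigenvalues of $S=-\frac{\D^2}{\D s^2}+q$, and let $\varphi_j$ be the normalized eigenfunctions with $\varphi_j'(0)>0$. We set
$$
a_j:=\varphi_j'(0)^2,\quad b_j:=\varphi_j'(L)^2,\quad m_j:=a_j+b_j,\quad d_j:=a_j-b_j .
$$
The following facts go back to Borg, Marchenko, Gelfand and Levitan. They can be found in \cite[Chaps.~2, 3 and 5]{PT}.

\begin{itemize}
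\item[(S1)] $E_j$ is simple, and $E_j$ and $\varphi_j\in H^2$ depend real-analytically on $q\in L^2$. One has $E_j=(\pi j/L)^2+\Oo(1)$ and $\varphi_j=\sqrt{2/L}\,\sin(\pi js/L)+\Oo(1/j)$, uniformly in $s$ and on bounded sets of $q$.
\item[(S2)] Let $Y(E)$ be the value at $L$ of the solution of $-y''+qy=Ey$ with $y(0)=0$, $y'(0)=1$. Then $Y(E)=L\prod_j\frac{E_j-E}{(\pi j/L)^2}$ and $a_jb_j=Y'(E_j)^{-2}$.
\item[(S3)] The map $q\mapsto(E_j,\ln(b_j/a_j))_{j\ge1}$ is injective on $L^2$, and so is its derivative at every point.
\item[(S4)] For $c>-1$ put $\theta(s)=1+c\int_0^s\varphi_j^2$. The potential $q-2(\ln\theta)''$ has the same eigenvalues as $q$ and the same $a_i,b_i$ for $i\ne j$, while $a_j$ and $b_j$ are replaced by $(1+c)a_j$ and $b_j/(1+c)$.
\end{itemize}

For smooth $q$ we have $(\varphi_j'^2+(E_j-q)\varphi_j^2)'=-q'\varphi_j^2$. Together with (S1) this gives
\begin{equation}\label{dj}
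d_j=\int_0^Lq'\varphi_j^2\,\D s\;\longrightarrow\;\frac{q(L)-q(0)}{L}\quad\text{as }j\to\infty .
\end{equation}

\section{Main result and the proof scheme}\label{s:main}

We call two arcs \emph{spectrally equivalent} if there is a sequence $\alpha_n\to-\infty$ such that
\begin{equation}\label{equiv}
\lambda_j(H_{\alpha_n,\Gamma})-\lambda_j(H_{\alpha_n,\tilde\Gamma})=o(\zeta_{\alpha_n}^{-4})\quad\text{for each fixed }j .
\end{equation}
This holds, in particular, if the two discrete spectra coincide, with multiplicities, for every $\alpha_n$. An arc is \emph{audible} if every arc spectrally equivalent to it is congruent to it. No assumption is made here on the length, curvature or torsion of the second arc.

\begin{theorem}\label{t:main}
(i) For every $L>0$ the audible arcs contain a dense $G_\delta$ subset of $\mathcal A_L$.

\smallskip\noindent
(ii) A nondegenerate arc with $\gamma>0$ on $[0,L]$ is audible if some isometry maps it onto itself and exchanges its ends.

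\smallskip\noindent
(iii) A nondegenerate arc is audible if $\gamma(0)=0$ and $\gamma$ is nondecreasing.

\smallskip\noindent
(iv) The arcs satisfying
\begin{equation}\label{open}
\gamma>0,\quad \tau^2+\tau'^2>0\ \text{ on }[0,L],\qquad \gamma(0)\ne\gamma(L),\qquad d_j\ne0\ \text{ for all }j
\end{equation}
form an open dense subset of $\mathcal A_L$. Each of them has a neighborhood in which any two spectrally equivalent arcs are congruent.
\end{theorem}

The proof is based on the following extension of \eqref{EK}.

\begin{theorem}\label{t:exp}
For every arc $\Gamma$ and every $j$ there are real numbers $\lambda_{j,k}$ such that, for all $N$,
\begin{equation}\label{expansion}
\lambda_j(H_{\alpha,\Gamma})=\xi_\alpha+\sum_{k=0}^N\lambda_{j,k}\,\zeta_\alpha^{-k}+\Oo(\zeta_\alpha^{-N-1})\quad\text{as }\alpha\to-\infty .
\end{equation}
They are determined by the functions $g_2,g_3,\dots$ on $[0,L]$. The first two are $\lambda_{j,0}=\lambda_j(S)$ and $\lambda_{j,1}=-\ell\,\big(\varphi_j'(0)^2+\varphi_j'(L)^2\big)$, where
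\begin{equation}\label{ell}
\ell:=\frac1\pi\int_1^\infty\frac{\vartheta(t)}{t^2}\,\D t\in(0,1),\qquad \vartheta(t):=\frac\pi2+\arctan\frac{\ln(t^2-1)}{\pi}.
\end{equation}
\end{theorem}

\begin{remark}
Some restriction on the arc is necessary in Theorem~\ref{t:main}. Suppose that $\Gamma$ contains a straight segment whose line passes through neither endpoint. Rotate the part of $\Gamma$ beyond the segment about this line by a small angle. All the $g_k$, and hence all terms of \eqref{expansion}, are preserved, but the distance between the ends changes. We do not know whether two noncongruent arcs can have \emph{exactly} the same spectra for all $\alpha$. Closed curves are not covered either, since our argument depends on the free ends.
\end{remark}

\subsection{The proof scheme}

\emph{The role of the ends.} The eigenfunctions reach slightly beyond the ends, as if the arc were longer by $\ell/\zeta_\alpha$ on each side. This produces the term $\lambda_{j,1}$ and reveals $a_j+b_j$. The product $a_jb_j$ is known from (S2), so we learn the unordered pairs $\{a_j,b_j\}$. By (S3) only the signs of the $d_j$ are then missing from a determination of the curvature. An ambiguity of the same kind is familiar from Hill's equation \cite{MT}.

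\medskip

\noindent\emph{The role of the dimension.} The torsion first enters as a correction $\frac1{12}\zeta_\alpha^{-2}g_3$ to the effective potential. The terms $k=2,3$ record the response of $E_j$ and $m_j$ to this correction, which determines $g_3$ once the signs are chosen. The next correction contains $g_4$. For a curve in $\R^3$ this is not a new unknown, because \eqref{frenet} expresses it nonlinearly through $g_2$ and $g_3$. The term $k=4$ is therefore a compatibility condition, and we show that a wrong choice of signs generically violates it.

\medskip

\noindent\emph{Proof steps.}

\smallskip
\noindent$\bullet$ We construct approximate eigenfunctions of $A_\varepsilon$ by the boundary layer method \cite{VL}, solving the layer equations by a Wiener--Hopf factorization. This proves Theorem~\ref{t:exp}.

\smallskip
\noindent$\bullet$ We find how the terms with $k\le4$ depend on $g_3$ and $g_4$ (Lemma~\ref{l:structure}).

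\smallskip
\noindent$\bullet$ We recover $g_2$ and $g_3$ up to the choice of signs, which gives claims (iii) and (iv). Claim (ii) follows from a concavity property of the term $k=4$, and claim (i) from its second variation in rapidly oscillating directions.

\section{The complete expansion}\label{s:direct}

\subsection{Expansions of the operator $A_\varepsilon$}

We have $\mathsf k(z,0)=0$, and $\partial_y^n\mathsf k(z,0)$ equals $|z|^{-1}\e^{-|z|}$ times a polynomial in $|z|$. For $0\le y\le y_0$ there is the bound $|\partial_y^n\mathsf k(z,y)|\le C_n|z|^{-1}\e^{-c|z|}$ with some $c>0$. Moreover, $\partial_y\mathsf k(z,0)=-\frac12(1+|z|)|z|^{-1}\e^{-|z|}$, whence
\begin{equation}\label{moments}
\int_\R\partial_y\mathsf k(z,0)\,z^{2n}\,\D z=-3,\ -30,\ -840\qquad\text{for }n=1,2,3 .
\end{equation}
Formula \eqref{A} also makes sense on the continued arc. We apply Taylor's formula to it in two ways.

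\medskip

\noindent\emph{Expansion on smooth functions.} For $F\in C_0^\infty(-\delta,L+\delta)$, the right side of \eqref{A} divided by $\varepsilon^2$ has, uniformly on $[0,L]$, the asymptotic expansion
\begin{equation}\label{bulk}
SF+\varepsilon^2S_2F+\varepsilon^4S_4F+\dots
\end{equation}
Odd powers are absent because of the symmetry $(z,\varepsilon)\mapsto(-z,-\varepsilon)$. Each $S_{2i}$ is a differential operator whose coefficients are universal polynomials in the $g_k^{(n)}$. It is homogeneous of weight $2i+2$ if $\D/\D s$ is given the weight one. From \eqref{eta} and \eqref{moments} we get $S=-\frac{\D^2}{\D s^2}-\frac14g_2$ and
\begin{equation}\label{S24}
S_2=\frac{g_3}{12}+S_2^\circ,\qquad
S_4=-\frac{g_4}{24}+c_4g_3\frac{\D^2}{\D s^2}+c_5g_3'\frac{\D}{\D s}+c_6g_3''+c_7g_2g_3+S_4^\circ .
\end{equation}
Here $S_2^\circ$ and $S_4^\circ$ involve only $g_2$ and its derivatives, and $S_2^\circ+\frac12\frac{\D^4}{\D s^4}$ is of order at most two.

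\medskip

\noindent\emph{Expansion near an end.} Put $s=\varepsilon x$ and $z=x'-x$. The first term of \eqref{A} becomes the operator $W:=\ln(1-\frac{\D^2}{\D x^2})$, that is,
$$
Wu(x)=\int_\R\big(u(x)-u(x')\big)\frac{\e^{-|x-x'|}}{|x-x'|}\,\D x' .
$$
It annihilates affine functions. The kernel of the second term equals
\begin{equation}\label{layer}
\sum_{i=2}^N\varepsilon^iW_i(x,x')+\Oo\big(\varepsilon^{N+1}(1+|x|+|x'|)^{C_N}\e^{-c|x-x'|}\big).
\end{equation}
Each $W_i(x,x')$ is $\e^{-|x-x'|}$ times a polynomial in $x+x'$ and $|x-x'|$, with coefficients of weight $i$ in the numbers $g_k^{(n)}(0)$. In particular, $W_2$ and $W_3$ involve only $g_2(0)$ and $g_2'(0)$.

\medskip

The leading order corresponds to \eqref{EK}. We include a short proof which does not need a Frenet frame.

\begin{lemma}\label{l:limit}
$\mu_j(\varepsilon)\to E_j$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
By the above bounds on $\mathsf k$, the integral part of $A_\varepsilon$ is uniformly bounded and converges strongly to multiplication by $q$. The remaining part has the form $\int t_\varepsilon(\xi)|\hat f(\xi)|^2\D\xi$, where $t_\varepsilon(\xi)=\varepsilon^{-2}\ln(1+\varepsilon^2\xi^2)$ increases to $\xi^2$ as $\varepsilon\downarrow0$. Testing on the span of $\varphi_1,\dots,\varphi_j$ gives $\limsup\mu_j(\varepsilon)\le E_j$.

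Take a sequence $\varepsilon\to0$ realizing $\mu:=\liminf\mu_j(\varepsilon)$. The first $j$ orthonormal eigenfunctions are supported in $[0,L]$ and have bounded $\int t_1|\hat f|^2$. Along a subsequence they therefore converge in $L^2$ to an orthonormal system. By Fatou's lemma, any unit vector $f$ in its span belongs to $H^1(\R)$, hence to $H^1_0(0,L)$, and satisfies $\|f'\|^2+(qf,f)\le\mu$. The minimax principle gives $E_j\le\mu$.
\end{proof}

\subsection{The problem on a half-line}

Let $\Dd$ be the space of real functions $v$ which vanish for $x<0$ and satisfy $\e^{ax}v\in H^\beta(\R)$ for all $a<1$ and $\beta<\frac12$. Recall that multiplication by $\one_+$ is bounded in $H^\beta$ for $0\le\beta<\frac12$. If $r$ is a polynomial and $v\in\Dd$, then
\begin{equation}\label{inD}
\one_+W(\one_-r)\in\Dd,\qquad \one_+W_i(v-\one_-r)\in\Dd .
\end{equation}
Indeed, $W(\one_-r)$ is locally in every $H^\beta$, $\beta<\frac12$, and it is $\Oo(\e^{-x})$ together with its derivative as $x\to+\infty$. The second claim follows from the form of the kernels $W_i$, which are locally Lipschitz.

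\begin{lemma}\label{l:WH}
(a) There is a $v_*\in\Dd$ such that $W\big(v_*-(x+\ell)\one_-\big)=0$ on $(0,\infty)$.

\noindent(b) There are linear maps $\mathsf c:\Dd\to\R$ and $\mathsf v:\Dd\to\Dd$ such that $W\big(\mathsf v(G)-\mathsf c(G)\one_-\big)=G$ on $(0,\infty)$ for every $G\in\Dd$.
\end{lemma}
\begin{proof}
We use the transform $\mathcal Lu(p)=\int\e^{-px}u(x)\,\D x$, under which $W$ becomes multiplication by $\omega(p)=\ln(1-p^2)$, $|\re p|<1$. The factorization below is the standard one for complete Bernstein functions, cf.~\cite{Kw}.

The function $y/\ln(1+y)=\big(\int_0^1(1+ty)^{-1}\D t\big)^{-1}$ is holomorphic and zero-free in $\C\setminus(-\infty,-1]$ and equals one at the origin. Its argument lies in $(0,\pi)$ for $\im y>0$ and equals $\vartheta(t)$ at $y=-t^2+i0$, $t>1$. The Herglotz representation of its logarithm, taken at $y=-p^2$, gives
$$
\omega(p)=\frac{-p^2}{M(p)M(-p)},\qquad
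M(p):=\exp\Big(\frac1\pi\int_1^\infty\Big(\frac1t-\frac1{t+p}\Big)\vartheta(t)\,\D t\Big).
$$
The function $M$ is holomorphic for $\re p>-1$, with $M(0)=1$ and $M'(0)=\ell$. Let $0<a<1$. In the half-plane $\re p\ge-a$ we have $|\ln M(p)|\le C\ln(2+|p|)$, so $M$ and $1/M$ are polynomially bounded there. The quotient $M'/M$ is bounded in the same half-plane, and $|M(i\xi)|^2=\xi^2/\ln(1+\xi^2)$ for real $\xi$. Hence $|M(p)|\le C(1+|p|)$ for $|\re p|\le a$. All statements about supports below follow from these bounds by the Paley--Wiener theorem.

(a) The function with transform $M(p)/p^2$, $\re p>0$, is $(x+\ell)\one_++v_*$, where $\mathcal Lv_*=(M(p)-1-\ell p)/p^2$. The last expression is $\Oo(1/|p|)$ on the lines $\re p=-a$, so $v_*\in\Dd$. Applying $W$ we obtain the transform $-1/M(-p)$, which belongs to a distribution supported in $(-\infty,0]$. It remains to subtract the affine function $x+\ell$.

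(b) Put $M_1(p)=M(p)/p$, so that $1/\omega(p)=M_1(p)M_1(-p)$. Define $u$ by $\mathcal Lu(p)=M_1(-p)\mathcal LG(p)$ for $-1<\re p<0$. The multiplier is bounded on each line $\re p=-a$, and therefore $u_+:=\one_+u\in\Dd$. Set $\mathsf c(G):=\mathcal Lu_+(0)$. The function with transform $M_1(p)\mathcal Lu_+(p)$, $\re p>0$, has the form $\mathsf c(G)\one_++\mathsf v(G)$ with $\mathsf v(G)\in\Dd$. Its image under $W$ has the transform $\mathcal Lu_+(p)/M_1(-p)$. This is holomorphic in $|\re p|<1$, and for $\re p<0$ it equals
$$
\mathcal LG(p)-\mathcal L(\one_-u)(p)/M_1(-p).
$$
The last term belongs to a distribution supported in $(-\infty,0]$. Subtracting the constant $\mathsf c(G)$ completes the proof.
\end{proof}

\subsection{Approximate eigenfunctions}

We fix $j$ and drop it from the notation. We look for an eigenvalue $\sum\varepsilon^k\mu_k$ of $A_\varepsilon$ with the eigenfunction
\begin{equation}\label{ansatz}
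\sum_{k\ge0}\varepsilon^k\Big(F_k(s)+v_k\big(\tfrac s\varepsilon\big)+v_k^L\big(\tfrac{L-s}\varepsilon\big)\Big),\qquad 0\le s\le L,
\end{equation}
where $v_k,v_k^L\in\Dd$ and the $F_k$ are smooth on $[-\delta,L+\delta]$. We start with $\mu_0=E_j$, $F_0=\varphi=\varphi_j$ and $v_0=v_0^L=0$, and we require $(F_k,\varphi)=0$ for $k\ge1$. Terms with negative indices are zero. In view of \eqref{bulk} we impose
\begin{equation}\label{eqF}
(S-\mu_0)F_k=\sum_{i=1}^k\mu_iF_{k-i}-\sum_{i\ge1}S_{2i}F_{k-2i},
\end{equation}
with $S$ understood as a differential expression.

The function \eqref{ansatz} is to be extended by zero. For $s<0$ the layer must therefore cancel the Taylor series of $\sum\varepsilon^kF_k(\varepsilon x)$. Accordingly we put
$$
u_k:=v_k-\one_-\big(F_k(0)+F_{k-1}'(0)x+r_k\big),\qquad r_k:=\sum_{i=2}^kF_{k-i}^{(i)}(0)\frac{x^i}{i!},
$$
and, in view of \eqref{layer}, we impose
\begin{equation}\label{equ}
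Wu_k=\sum_{i=2}^k(\mu_{i-2}-W_i)u_{k-i}\quad\text{on }(0,\infty).
\end{equation}

Suppose that all terms with indices less than $k$ are known. By \eqref{inD},
$$
G_k:=\one_+\Big(W(\one_-r_k)+\sum_{i=2}^k(\mu_{i-2}-W_i)u_{k-i}\Big)
$$
belongs to $\Dd$. Lemma~\ref{l:WH} shows that \eqref{equ} holds with $v_k=F_{k-1}'(0)v_*+\mathsf v(G_k)$, provided $F_k$ satisfies the first of the conditions
\begin{equation}\label{bc}
F_k(0)=\ell F_{k-1}'(0)+\mathsf c(G_k),\qquad F_k(L)=-\ell F_{k-1}'(L)+\mathsf c(G_k^L).
\end{equation}
The second condition, together with $v_k^L$ and $G_k^L$, comes from the same construction at the other end. By Green's formula, the problem \eqref{eqF}, \eqref{bc} is solvable on $[0,L]$ exactly when
\begin{equation}\label{muk}
\mu_k=\varphi'(L)F_k(L)-\varphi'(0)F_k(0)+\sum_{i\ge1}(\varphi,S_{2i}F_{k-2i}).
\end{equation}
The solution orthogonal to $\varphi$ is unique, and \eqref{eqF} continues it to the longer interval. This completes the recursion. The resulting numbers $\mu_{j,k}:=\mu_k$ depend only on the functions $g_2,g_3,\dots$ on $[0,L]$, and they do so continuously in the $C^\infty$ topology. Since $u_0=0$ and $\varphi''(0)=0$, we have $G_1=G_2=0$, and similarly at $L$. In particular,
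\begin{equation}\label{mu01}
\mu_{j,0}=E_j,\qquad \mu_{j,1}=-\ell\,m_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Let $f$ be the sum \eqref{ansatz} over $k\le N$, extended by zero, and let $\mu=\sum_{k\le N}\varepsilon^k\mu_k$. Then $f\in H^{1/4}(\R)$, so $f$ lies in the domain of $A_\varepsilon$, and $\|f\|\to1$ as $\varepsilon\to0$. Let $F$ be $\sum_{k\le N}\varepsilon^kF_k$ multiplied by a cutoff from $C_0^\infty(-\delta,L+\delta)$ equal to one near $[0,L]$. Up to the far tails of the layers, which are exponentially small in $H^{1/4}$, we have
$$
f=F+U\big(\tfrac s\varepsilon\big)+U^L\big(\tfrac{L-s}\varepsilon\big),\qquad U(x):=\sum_{k\le N}\varepsilon^kv_k(x)-\one_-(x)F(\varepsilon x),
$$
with $U^L$ defined analogously.

By \eqref{bulk} and \eqref{eqF}, the term $F$ contributes $\Oo(\varepsilon^{N+1})$ to $(A_\varepsilon-\mu)f$. The difference $U-\sum_{k\le N}\varepsilon^ku_k$ is supported in $x\le0$ and bounded by $C\varepsilon^{N+1}(1+|x|)^{N+1}$. Its images under $W$ and under the kernel \eqref{layer} are therefore $\Oo(\varepsilon^{N+1})$ in $L^2(0,\infty)$. The same bound holds for the remainder in \eqref{layer} applied to $u_k$, because $u_k$ decays exponentially to the right and grows polynomially to the left. The other terms of order at most $N$ cancel by \eqref{equ}. Taking into account the factor $\varepsilon^2$ in \eqref{A}, we obtain
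$$
\|(A_\varepsilon-\mu)f\|=\Oo(\varepsilon^{N-1}).
$$
Hence $A_\varepsilon$ has an eigenvalue within $\Oo(\varepsilon^{N-1})$ of $\mu$. By Lemma~\ref{l:limit} and the simplicity of $E_j$ it is $\mu_j(\varepsilon)$, if $N\ge2$ and $\varepsilon$ is small. As $N$ is arbitrary, $\mu_j(\varepsilon)\sim\sum_k\mu_{j,k}\varepsilon^k$.

We now invert the first relation in \eqref{BS} as an asymptotic series and insert the result into the second one. This gives \eqref{expansion} with
\begin{equation}\label{triangular}
\lambda_{j,k}=\mu_{j,k}+P_k(\mu_{j,0},\dots,\mu_{j,k-2}),
\end{equation}
where the $P_k$ are universal polynomials and $P_0=P_1=0$. The formulas for $\lambda_{j,0}$ and $\lambda_{j,1}$ follow from \eqref{mu01}, and $0<\ell<1$ because $0<\vartheta<\pi$.
\end{proof}

By \eqref{triangular}, two arcs are spectrally equivalent if and only if
\begin{equation}\label{same}
\tilde\mu_{j,k}=\mu_{j,k}\quad\text{for all }j\ge1\text{ and }0\le k\le4 .
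\end{equation}

\subsection{Dependence of the coefficients on the torsion}

By a \emph{quadratic functional} we mean a continuous polynomial of degree at most two on the real space $L^2(0,L)$.

\begin{lemma}\label{l:structure}
There are numbers $C_j,C_j'$ and quadratic functionals $R_j$, all depending on $g_2$ only, such that
\begin{align}
\mu_{j,2}&=\tfrac1{12}\dot E_j[g_3]+C_j,\qquad
\mu_{j,3}=-\tfrac{\ell}{12}\,\dot m_j[g_3]+C_j',\label{mu23}\\
\mu_{j,4}&=-\tfrac1{24}(g_4\varphi_j,\varphi_j)+R_j(g_3).\label{mu4}
\end{align}
The functional $R_1$ is concave.
\end{lemma}
\begin{proof}
We keep $g_2$ fixed and follow $h:=g_3$ through the recursion. Recall that $\dot E[h]=(h\varphi,\varphi)$, and that $\dot\varphi=\dot\varphi[h]$ is the solution of
\begin{equation}\label{dotphi}
(S-\mu_0)\dot\varphi=(\dot E[h]-h)\varphi,\qquad \dot\varphi(0)=\dot\varphi(L)=0,\qquad(\dot\varphi,\varphi)=0 .
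\end{equation}
The map $h\mapsto\dot\varphi$ is bounded from $L^2$ to $H^2$. For smooth $h$ the equation shows that $\dot\varphi''$ vanishes at both ends.

The quantities $F_1,\mu_1,u_1,u_2$ and the boundary values of $F_2$ do not depend on $h$. Thus \eqref{S24}, \eqref{eqF} and \eqref{muk} give the formula for $\mu_2$, and they show that $F_2-\frac1{12}\dot\varphi$ does not depend on $h$. The function $G_3$ does not depend on $h$. Neither does $G_4$, since $F_2$ enters it only through $F_2''(0)$. The same holds at the other end.

By \eqref{bc} and \eqref{muk}, the part of $12\mu_3$ which depends on $h$ is
$$
-\ell\big(\varphi'(0)\dot\varphi'(0)+\varphi'(L)\dot\varphi'(L)\big)+(h\varphi,F_1)=-\tfrac\ell2\,\dot m[h]+(h\varphi,F_1).
$$
Using \eqref{dotphi}, $(F_1,\varphi)=0$, $(S-\mu_0)F_1=\mu_1\varphi$ and Green's formula, we find
$$
(h\varphi,F_1)=-\big((S-\mu_0)\dot\varphi,F_1\big)=\dot\varphi'(L)F_1(L)-\dot\varphi'(0)F_1(0)=-\tfrac\ell2\,\dot m[h].
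$$
This proves \eqref{mu23}.

The right side and the boundary values in the problem for $F_3$ are affine and $L^2$-continuous in $h$. Hence so is $F_3\in H^2$, and so are the boundary terms in \eqref{muk} for $k=4$. The two remaining terms are, by \eqref{S24},
$$
(\varphi,S_2F_2)=\tfrac1{144}(h\varphi,\dot\varphi[h])+\dots,\qquad (\varphi,S_4\varphi)=-\tfrac1{24}(g_4\varphi,\varphi)+\dots,
$$
where the dots stand for expressions affine in $h$. These are $L^2$-continuous too. Indeed, $(\varphi,\dot\varphi^{(4)})=(\varphi'',\dot\varphi'')$, and the derivatives of $h$ in $\int h''\varphi^2$ and $\int h'\varphi\varphi'$ can be removed by integration by parts, without boundary terms. This proves \eqref{mu4}. Finally, for $j=1$ the quadratic part is nonpositive, because $(h\varphi_1,\dot\varphi_1[h])=-\sum_{i>1}(h\varphi_1,\varphi_i)^2/(E_i-E_1)$.
\end{proof}

Suppose that $\gamma>0$ on $[0,L]$. By \eqref{frenet}, $g_4-\sigma'^2-\sigma^4/\gamma^2$ is then an affine expression in $\sigma^2$ and $(\sigma^2)'$. After one more integration by parts, \eqref{mu4} becomes
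\begin{equation}\label{mu4s}
\mu_{j,4}=-\frac1{24}\int_0^L\Big(\sigma'^2+\frac{\sigma^4}{\gamma^2}\Big)\varphi_j^2\,\D s+R_j^*(\sigma^2),
\end{equation}
where the quadratic functionals $R_j^*$ depend on $\gamma$ only, and $R_1^*$ is concave.

\section{Recovering the arc}\label{s:inverse}

In this section we deduce Theorem~\ref{t:main} from the relations \eqref{same}.

\subsection{The curvature}

Let $\Phi_j(q)$ be the potential obtained from (S4) with $c=b_j/a_j-1$. Thus $\Phi_j$ exchanges $a_j$ with $b_j$ and preserves all the other data. For a finite set $J\subset\N$ let $\Phi_J$ be the composition of the $\Phi_j$, $j\in J$; by (S3) the order is irrelevant. We have
$$
\Phi_j(q)-q=-4c\,\varphi_j\varphi_j'/\theta+2c^2\varphi_j^4/\theta^2 .
$$
Consequently, $\Phi_J$ preserves smoothness and commutes with the addition of constants. By (S1), the map $q\mapsto\Phi_J(q)-q$ is real-analytic from $L^2$ to $H^1$, so that
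\begin{equation}\label{K}
\dot\Phi_J[h]=h+Kh,\quad\text{where }K:L^2\to H^1\text{ is bounded.}
\end{equation}
For smooth $q$ the same formula gives
\begin{equation}\label{jet}
\Phi_J(q)(0)=q(0),\qquad \Phi_J(q)'(0)=q'(0)+4\sum_{j\in J}d_j .
\end{equation}

\begin{lemma}\label{l:curv}
Let $\Gamma$ and $\tilde\Gamma$ be spectrally equivalent.

\noindent(a) They have the same length, and $\{\tilde a_j,\tilde b_j\}=\{a_j,b_j\}$ for all $j$. If $\tilde d_jd_j\ge0$ for all $j$, then $\tilde q=q$.

\noindent(b) If $\gamma(0)\ne\gamma(L)$, then for a suitable orientation of $\tilde\Gamma$ we have $\tilde q=\Phi_J(q)$ with a finite set $J$.
\end{lemma}
\begin{proof}
By \eqref{mu01} and $\ell\ne0$ we have $\tilde E_j=E_j$ and $\tilde m_j=m_j$. The lengths agree by (S1), and $\tilde a_j\tilde b_j=a_jb_j$ by (S2). This gives the equality of the unordered pairs, so $\tilde d_j=\pm d_j$. The rest of (a) follows from (S3).

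In case (b), both sequences $d_j$ and $\tilde d_j$ converge by \eqref{dj}, the first one to a nonzero limit. The sign $\tilde d_j/d_j$ is therefore constant for large $j$. Reversing $\tilde\Gamma$ changes the sign of every $\tilde d_j$, so we may assume that $J:=\{j:\tilde d_j\ne d_j\}$ is finite. Then $\tilde q=\Phi_J(q)$ by (S3).
\end{proof}

\subsection{The torsion}

\begin{lemma}\label{l:lin}
Suppose that $d_j\ne0$ for all $j$. If $h\in L^2(0,L)$ and $\dot E_j[h]=\dot m_j[h]=0$ for all $j$, then $h=0$.
\end{lemma}
\begin{proof}
The entire function $\dot Y[h](E)$ is the integral of $h$ against the product of two solutions, each vanishing with unit slope at one end. It is therefore $\Oo(|E|^{-1}\e^{L|\im\sqrt E|})$. Differentiation of $Y(E_j)=0$ shows that it vanishes at every $E_j$. On the circles $|E|=((n+\frac12)\pi/L)^2$ with large $n$ we have $|Y(E)|\ge c|E|^{-1/2}\e^{L|\im\sqrt E|}$. Thus $\dot Y[h]/Y$ is entire and tends to zero on these circles, so $\dot Y[h]=0$.

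By (S2), the derivative of $a_jb_j$ in the direction $h$ vanishes. We now have
$$
\dot a_j+\dot b_j=0,\qquad b_j\dot a_j+a_j\dot b_j=0 .
$$
Since $a_j\ne b_j$, it follows that $\dot a_j=\dot b_j=0$, and (S3) gives $h=0$.
\end{proof}

Combining this lemma with \eqref{mu23} and Lemma~\ref{l:congr}, we obtain the following statement.

\begin{lemma}\label{l:tors}
Let $\Gamma$ be nondegenerate with $d_j\ne0$ for all $j$. If $\tilde\Gamma$ is spectrally equivalent to $\Gamma$ and $\tilde q=q$, then the two arcs are congruent.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Here $q'\le0$ and $q$ is not constant, so all the $d_j$ are negative by \eqref{dj}. For a spectrally equivalent arc, Lemma~\ref{l:curv}(b) gives $\tilde q=\Phi_J(q)$. By \eqref{jet}, $\tilde q(0)=q(0)=0$, which means that $\tilde\Gamma''(0)=\Gamma''(0)=0$. Since $q'=-\frac12\Gamma''\cdot\Gamma'''$, we also get $\tilde q'(0)=q'(0)=0$. Now \eqref{jet} yields $\sum_{j\in J}d_j=0$. Hence $J$ is empty and Lemma~\ref{l:tors} applies.
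\end{proof}

The arcs with $\gamma>0$ on $[0,L]$ form an open dense subset of $\mathcal A_L$, because immersions are open and dense among the smooth maps $\Gamma':[0,L]\to S^2$. By the Frenet equations, this subset is homeomorphic to the product of the group of rigid motions with an open subset of the Polish space
$$
\mathcal X:=\{(\gamma,\sigma)\in C^\infty[0,L]\times C^\infty[0,L]:\ \gamma>0\}.
$$
It is therefore enough to prove density and genericity statements in $\mathcal X$. Note that the recursion of Sec.~\ref{s:direct} defines $\mu_{j,k}$ on the whole of $\mathcal X$.

\begin{proof}[Proof of Theorem~\ref{t:main}(iv)]
For each $j$ the condition $d_j\ne0$ is open. It is also dense, since $d_j$ for the potential $q(s)+ts$ is real-analytic in $t$ and, by \eqref{dj}, positive for large $t$. The other conditions in \eqref{open} are open and dense too. By Baire's theorem, \eqref{open} holds on a dense set.

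Let $\Gamma$ satisfy \eqref{open}. For $\tilde q$ close to $q$ in $C^1$, (S1) and \eqref{dj} give
$$
|\tilde d_j-d_j|\le C\|\tilde q'-q'\|_\infty+C/j .
$$
Since $d_j$ has a nonzero limit and each $d_j$ is continuous in $q$, there is a neighborhood of $\Gamma$ in which all the $d_j$ keep their signs. Hence the set \eqref{open} is open. In a small enough neighborhood, spectrally equivalent arcs are congruent by Lemmas~\ref{l:curv}(a) and~\ref{l:tors}.
\end{proof}

\subsection{Symmetric arcs}

For a symmetric arc all the $d_j$ vanish. The signs then cause no difficulty, but Lemma~\ref{l:lin} is not available, and we use concavity instead.

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
The functions $q$ and $\sigma^2$ are even with respect to $L/2$. Hence $d_j=0$ for all $j$, and a spectrally equivalent arc has $\tilde q=q$ by Lemma~\ref{l:curv}(a). By \eqref{mu23}, the function $\tilde\sigma^2-\sigma^2$ is orthogonal to all the $\varphi_j^2$. These are even, so the even part $h$ of $\tilde\sigma^2-\sigma^2$ satisfies $\dot E_j[h]=0$ for all $j$. The potentials $q+th$ are even, so $b_j/a_j=1$ for all of them. By (S3), $h=0$. In other words,
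$$
\sigma^2=\tfrac12(\sigma_1^2+\sigma_2^2),\qquad\text{where }\sigma_1(s):=\tilde\sigma(s),\quad\sigma_2(s):=\tilde\sigma(L-s).
$$
Differentiating and using the Schwarz inequality we get $\sigma'^2\le\frac12(\sigma_1'^2+\sigma_2'^2)$ wherever $\sigma\ne0$. The inequality also holds almost everywhere on the zero set of $\sigma$, because $\sigma'=0$ almost everywhere there.

The functions $\sigma$, $\sigma_1$ and $\sigma_2$ belong to $\Gamma$, to $\tilde\Gamma$ and to the reversed $\tilde\Gamma$. These three arcs have the same curvature and the same $\mu_{1,4}$. Formula \eqref{mu4s} and the concavity of $R_1^*$ therefore give
$$
0=\mu_{1,4}(\sigma)-\tfrac12\big(\mu_{1,4}(\sigma_1)+\mu_{1,4}(\sigma_2)\big)\ge\frac1{96}\int_0^L\frac{(\sigma_1^2-\sigma_2^2)^2}{\gamma^2}\,\varphi_1^2\,\D s .
$$
Thus $\sigma_1^2=\sigma_2^2=\sigma^2$, and Lemma~\ref{l:congr} completes the proof.
\end{proof}

\subsection{Generic arcs}

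It remains to exclude nonempty sets $J$ in Lemma~\ref{l:curv}(b). Call a smooth $\gamma>0$ \emph{regular} if $\gamma(0)\ne\gamma(L)$, $d_j\ne0$ for all $j$, and $\max_{[0,L]}\Phi_J(q)\ne0$ for every finite $J$. Each of the last conditions is open, and it is dense because $\Phi_J$ commutes with the addition of constants. The regular curvatures thus form a dense $G_\delta$ set.

For a finite $J\ne\emptyset$ let $\mathcal B_J$ be the set of all $(\gamma,\sigma)\in\mathcal X$ for which some $(\tilde\gamma,\tilde\sigma)\in\mathcal X$ satisfies $\tilde q=\Phi_J(q)$ and \eqref{same}.

\begin{lemma}\label{l:key}
If $\gamma$ is regular, then $B:=\{\sigma:(\gamma,\sigma)\in\mathcal B_J\}$ is nowhere dense in $C^\infty[0,L]$.
\end{lemma}
\begin{proof}
Suppose that $B$ is dense in a nonempty open set $\mathcal U$. The potentials $q$ and $\tilde q=\Phi_J(q)$ are fixed throughout the proof. They are different, since $\tilde d_j=-d_j\ne0$ for $j\in J$. We shall reach a contradiction by showing that $\tilde q=q$.

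\smallskip

\noindent\emph{Step 1. The torsion of the second arc.} Take two elements of $B$. Let $h$ be the difference of their squares, and $\tilde h$ the difference of the corresponding functions $\tilde\sigma^2$. By \eqref{mu23}, the derivatives of $E_j$ and $m_j$ at $\tilde q$ in the direction $\tilde h$ equal those at $q$ in the direction $h$. The map $\Phi_J$ preserves all $E_j$ and $m_j$, so by the chain rule the direction $\dot\Phi_J[h]$ has the same property. Lemma~\ref{l:lin}, applied at $\tilde q$, and \eqref{K} give $\tilde h=h+Kh$. Hence there is a fixed $w_*\in H^1$ such that
\begin{equation}\label{wt}
\tilde\sigma^2=\tilde w(\sigma):=\sigma^2+K\sigma^2+w_*\qquad\text{for all }\sigma\in B .
\end{equation}
The map $\tilde w$ is continuous from $C^\infty$ to $H^1$. In particular, $\tilde w(\sigma)\ge0$ for all $\sigma\in\mathcal U$.

\smallskip

\noindent\emph{Step 2. The zeros of $\tilde w$.} Write $(Kh)(s)=(k_s,h)$, where $k_s\in L^2$ depends continuously on $s$. The set $Z:=\{s:k_s=0,\ w_*(s)=0\}$ is closed, so its boundary is nowhere dense. Functions having only simple interior zeros are dense in $C^\infty[0,L]$, and each such zero can be moved by a small local perturbation. We can therefore choose a $\sigma_0\in\mathcal U$ with finitely many zeros, all in $(0,L)\setminus\partial Z$. Put $w_0:=\sigma_0^2$ and $\tilde w_0:=\tilde w(\sigma_0)$.

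Suppose that $\tilde w_0(s_0)=0$. Then $\sigma\mapsto\tilde w(\sigma)(s_0)$ has a local minimum at $\sigma_0$, so
$$
\sigma_0(s_0)\chi(s_0)+(k_{s_0},\sigma_0\chi)=0\quad\text{for all }\chi\in C^\infty[0,L].
$$
This forces $\sigma_0(s_0)=0$ and $k_{s_0}=0$, and then $w_*(s_0)=0$ by \eqref{wt}. Thus $s_0$ is an interior point of $Z$. Consequently, the zeros of $\tilde w_0$ lie in a set $O\subset Z$ which is a finite, possibly empty, union of open intervals. For all $\sigma$ near $\sigma_0$ we have $\tilde w(\sigma)=\sigma^2$ on $O$, while $\tilde w(\sigma)$ is bounded away from zero on $O^c:=[0,L]\setminus O$.

\smallskip

\noindent\emph{Step 3. The compatibility condition.} For $\sigma\in B$ near $\sigma_0$ we have $\tilde\sigma'^2=\sigma'^2$ almost everywhere on $O$, and $\tilde\sigma'^2=\tilde w'^2/(4\tilde w)$ on $O^c$, where $\tilde w=\tilde w(\sigma)$. By \eqref{mu4s} and \eqref{wt}, the equality $\mu_{j,4}=\tilde\mu_{j,4}$ reads
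\begin{equation}\label{compat}
\int_0^L\sigma'^2\varphi_j^2\,\D s=\int_O\sigma'^2\tilde\varphi_j^2\,\D s+\int_{O^c}\frac{\tilde w'^2}{4\tilde w}\,\tilde\varphi_j^2\,\D s+\Pi_j(\sigma^2)
\end{equation}
with a quadratic functional $\Pi_j$. Both sides are continuous in $\sigma$ near $\sigma_0$. By density, \eqref{compat} holds in a whole neighborhood of $\sigma_0$.

\smallskip

\noindent\emph{Step 4. The second variation.} Let $I$ be an open interval on which $\sigma_0\ne0$ and which lies either in $O$ or in $O^c$. For $h\in C_0^\infty(I)$ and small $t$, the function $w_0+th$ is the square of a smooth function close to $\sigma_0$. We insert the latter into \eqref{compat} and differentiate twice at $t=0$, using
$$
\frac{\D^2}{\D t^2}\Big|_{t=0}\frac{(w'+th')^2}{4(w+th)}=\frac1{2w}\Big(h'-\frac{w'}{w}h\Big)^2 .
$$
Note that $\tilde w$ then varies as $\tilde w_0+t(h+Kh)$.

Now take $h=h_n:=n^{-1}\chi(s)\cos ns$ with $\chi\in C_0^\infty(I)$, and let $n\to\infty$. We have $h_n\to0$ uniformly and $h_n'=-\chi\sin ns+\Oo(1/n)$. Hence $Kh_n\to0$ in $H^1$ by \eqref{K}, and the contribution of $\Pi_j$ tends to zero. For both positions of $I$ the limit is
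$$
\int_I\chi^2\,\frac{\varphi_j^2}{w_0}\,\D s=\int_I\chi^2\,\frac{\tilde\varphi_j^2}{\tilde w_0}\,\D s .
$$
Since $\chi$ is arbitrary, $\tilde\varphi_j^2=(\tilde w_0/w_0)\,\varphi_j^2$ on $I$. The factor here does not depend on $j$.

\smallskip

\noindent\emph{Step 5. Conclusion.} Put $\varrho:=\tilde\varphi_1/\varphi_1>0$. On a subinterval of $I$ where $\varphi_2\ne0$ we have $\tilde\varphi_2=\pm\varrho\,\varphi_2$. As $\tilde E_j=E_j$, the eigenvalue equations give
$$
\varrho''+2\varrho'\,\varphi_j'/\varphi_j=(\tilde q-q)\varrho,\qquad j=1,2 .
$$
Subtracting, we get $\varrho'(\varphi_1'\varphi_2-\varphi_1\varphi_2')=0$. The Wronskian has the derivative $(E_2-E_1)\varphi_1\varphi_2\ne0$, so it vanishes at most once on the subinterval. Hence $\varrho'=0$ and $\tilde q=q$ there. The union of all such subintervals is dense in $[0,L]$. Thus $\tilde q=q$, which is the desired contradiction.
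\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
The set $\mathcal B_J$ is the projection of a closed subset of $\mathcal X\times\mathcal X$. It is therefore analytic and has the Baire property \cite[Thm.~21.6]{Ke}. The Kuratowski--Ulam theorem \cite[Thm.~8.41]{Ke} states that a set with the Baire property in a product of Polish spaces is meager if its sections are meager for a residual set of values of the first coordinate. By Lemma~\ref{l:key}, each $\mathcal B_J$ is meager.

There are countably many sets $J$. Hence there is a dense $G_\delta$ set of nondegenerate arcs $\Gamma$ for which $\gamma$ is regular and $(\gamma,\sigma)$ belongs to no $\mathcal B_J$. Let $\tilde\Gamma$ be any arc spectrally equivalent to such a $\Gamma$. By Lemma~\ref{l:curv}(b) we may assume that $\tilde q=\Phi_J(q)$ with a finite $J$. We have $\tilde q\le0$, and $\max\tilde q\ne0$ by regularity. Thus $\tilde\gamma>0$, and $(\tilde\gamma,\tilde\sigma)\in\mathcal X$. If $J$ were nonempty, \eqref{same} would place $(\gamma,\sigma)$ in $\mathcal B_J$. So $\tilde q=q$, and the arcs are congruent by Lemma~\ref{l:tors}.
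\end{proof}

\end{document}
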